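\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}

\title{Contracting Straight-Line Programs by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{straight-line program (SLP)} describes a string by an acyclic grammar
with one rule per variable. It is \emph{contracting} if each variable on a
right-hand side derives a string at most half as long as the one derived by the
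left-hand side. Ganardi (ESA 2021) proved that every SLP of size $g$ can be made
contracting in linear time, with size $\O(g)$ and rules of constant length.
We give a short, self-contained proof of this theorem. It repeats a single step,
which makes all unfinished rules contracting and creates at most half as many
new unfinished rules. The rules finished in round $j$ have length $\O(j)$, so
their total length is linear. Splitting them at weighted medians then gives
rules of length at most five.
\end{abstract}

\section{Introduction}

A repetitive string can often be stored far more compactly as a grammar that
derives it. Such a grammar, a \emph{straight-line program (SLP)}, can be
exponentially smaller than its string, and many queries can be answered on it
without decompression; see the survey \cite{Lohrey12}. A typical query walks
down the derivation tree, so its cost depends on how well this tree is balanced.

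\subsection{Balanced grammars}

Consider an SLP of size $g$ for a string of length $N$. Charikar et al.\
\cite{Charikar05} and Rytter \cite{Rytter03} showed how to obtain height
$\O(\log N)$ with size $\O(g \log N)$. Bille et al.\ \cite{Bille15} supported
random access in time $\O(\log N)$ and space $\O(g)$ by adding a data structure
to the unbalanced grammar. Ganardi, Je\.z, and Lohrey \cite{GJL21} then proved
that the grammar itself can be given height $\O(\log N)$ and size $\O(g)$.

Ganardi \cite{Ganardi21} strengthened this global bound to a condition on each
rule. In a \emph{contracting} SLP, passing from a variable to a variable on its
right-hand side at least halves the length of the derived string. He showed that
this too costs only a constant factor in size, and applied the result to finger
search and to navigation in compressed trees. Recently, Duyster and Kociumaka
\cite{DK26} and Cicalese et al.\ \cite{Cicalese26} extended the transformation
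to run-length grammars and derived new bounds for random access. Both extensions
build on Ganardi's construction, and we know of no other proof of his theorem.

\subsection{Main result}

We give a simpler proof of \cite[Theorem~1]{Ganardi21}, with an explicit bound
on the length of the rules.

\begin{theorem}\label{thm:main}
Every SLP $\G$ of size $g$ can be transformed in linear time into a contracting
SLP of size $\O(g)$ whose right-hand sides have length at most five. Each
variable of $\G$ is retained and derives the same string as before.
\end{theorem}

The proof allows arbitrary positive integer weights on the terminal symbols. As
in \cite{Ganardi21}, the algorithm runs on a pointer machine. The only
arithmetic it needs is addition and comparison of weights and counters, which
are charged unit cost. The proof relies on no earlier result.

\subsection{Overview of the proof}

The obstacle is a long chain of variables, each of which accounts for more than
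half of the preceding one. The proof in \cite{Ganardi21} collects these chains
into trees and reduces the theorem to defining all prefixes in an edge-labeled
tree by contracting rules. It solves that problem in three stages. Paths are
handled by a base grammar together with a carefully restricted family of
variables for the strings that branch off its derivation tree. This is extended
to caterpillars. General trees are then brought to the caterpillar case by a
recursive construction and a second application of the reduction.

We need none of these stages. We call a variable \emph{open} if its rule is
still to be treated, and arrange the open variables in a forest so that the root
of each tree accounts for more than half of every variable in that tree. On
every fourth level we give each variable $A$ two new variables $L_A$ and $R_A$,
which derive what lies to the left and to the right of the root. With their help
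all open variables can be given contracting rules. The new variables form
another instance of the same problem, of at most half the size, so we repeat.

The key is to let the finished rules grow longer. Each new rule copies at most
one long rule, so the length bound increases only by an additive constant per
round, while the number of rules per round decreases geometrically. Since
$\sum_j j^2/2^j$ converges, we can even afford quadratic time per rule to
shorten them at the end.

Several ingredients are borrowed. Writing a variable as a left part, a root and
a right part follows \cite{Bille15,GJL21,Ganardi21}. Grouping nodes whose
weights agree up to a factor of two appears in \cite{GJL21} and in
\cite[Section~3.3]{Ganardi21}, where it is also combined with a recursion on half
as many nodes. The repair step of Lemma~\ref{lem:repair} is from
\cite{Ganardi21}, whose size analysis uses the series $\sum_j j/2^j$ as well.
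Choosing the smallest residue class of levels is the shifting trick known from
\cite{Baker94}, and recursing on blocks is familiar from parallel prefix
computation \cite{LF80}. Splitting at a weighted median is the bisection method
for search trees \cite{Mehlhorn75}, also used in \cite{GJL21,Ganardi21}. Our
contribution is the invariant of Proposition~\ref{prop:round}, under which one
step, repeated, does all the balancing.

\section{Straight-line programs}

Let $\Sigma$ be an alphabet of \emph{terminals}, each with a positive integer
weight. An \emph{SLP} over $\Sigma$ consists of a finite set $\V$ of
\emph{variables} and one \emph{rule} $A \to u$ for each $A \in \V$, where
$u \in (\V \cup \Sigma)^*$. We require a linear order on the \emph{symbols}
$\V \cup \Sigma$ in which each variable is preceded by all symbols on its
right-hand side. A start variable may be designated, but it plays no role here.
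The \emph{length} of the rule $A \to u$ is the number $|u|$ of symbols in $u$,
and the \emph{size} of the SLP is the sum of the lengths of its rules.

Every word $u$ of symbols derives a unique string $\val{u} \in \Sigma^*$, its
\emph{value}. Its \emph{weight} $\|u\|$ is the total weight of the terminals in
$\val{u}$. If all terminals have weight one, then $\|u\|$ is the length of
$\val{u}$. Variables of weight zero are allowed.

We modify SLPs in only two ways. We add new variables, or we replace the
right-hand side of a variable $A$ by a word that has the same value and consists
of symbols preceding $A$. By induction along the order, the result is an SLP in
which all values, and hence all weights, are unchanged.

An occurrence of a symbol $\beta$ in a word $u$ is \emph{heavy} if
$\|\beta\| > \|u\|/2$. A word has at most one heavy occurrence. A rule is
\emph{contracting} if its right-hand side has no heavy occurrence of a variable;
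as in \cite{Ganardi21}, heavy terminals are allowed. An SLP is
\emph{contracting} if all its rules are. Because weights never change, a
contracting rule stays contracting when other rules are modified.

\begin{lemma}\label{lem:repair}
Let $A \to uBv$ be a rule in which the displayed variable $B$ is heavy, and
suppose that the rule $B \to w$ is contracting. Then $A \to uwv$ is contracting.
\end{lemma}

\begin{proof}
We have $\|uv\| < \|A\|/2$, and every variable in $w$ has weight at most
$\|B\|/2 \le \|A\|/2$.
\end{proof}

To \emph{repair} a rule means to make this replacement if the rule has a heavy
variable, and to leave it unchanged otherwise.

\section{Transformation into contracting SLPs}

\subsection{Shortening the rules}

We first show that it suffices to construct contracting rules that are short on
average.

\begin{proposition}\label{prop:short}
A contracting SLP with rules of lengths $k_1, \dots, k_m$ can be transformed in
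time $\O(\sum_i (1 + k_i^2))$ into a contracting SLP of size at most
$5\sum_i k_i$ whose rules have length at most five. All variables keep their
values.
\end{proposition}

\begin{proof}
Delete all variables of weight zero from the right-hand sides. The SLP remains
contracting. To \emph{split} a rule $A \to w$ with $w \neq \varepsilon$, write
$w = u \beta v$, where $\beta$ is a symbol and $u\beta$ is the shortest prefix
of weight greater than $\|w\|/2$. Then $\|u\|, \|v\| \le \|w\|/2$. Replace the
rule by
\[
  A \to U \beta V, \qquad U \to u, \qquad V \to v,
\]
where $U$ and $V$ are fresh variables placed directly before $A$, omitted if $u$
or $v$, respectively, is empty. Then split the rules of $U$ and $V$ recursively.

We split all nonempty rules of the given SLP. Each position of an original
right-hand side $w$ becomes the middle symbol $\beta$ exactly once. Thus $w$
gives rise to $|w|$ rules of length at most three, in time $\O(|w|^2)$, and in
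each of them only the middle symbol can be heavy.

The rule of an original variable is still contracting, since its middle symbol
comes from its old, contracting rule. In the rule of a fresh variable, the
middle symbol is a terminal or an original variable. Repairing all rules of
fresh variables therefore makes them contracting, with length at most $2+3$.
\end{proof}

\subsection{Reduction to a single round}

An \emph{$(n,r)$-SLP} is an SLP in which every variable is declared either
\emph{open} or \emph{closed}, such that
\begin{itemize}
\item there are $n$ open variables, and their rules have length at most two;
\item the rules of the closed variables are contracting and have length at most
$r$.
\end{itemize}
Both kinds of variables may occur in both kinds of rules. We store with each
symbol its weight and with each variable its rule and status, and we keep a list
of the open variables in increasing order. The following statement, proved in
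Section~\ref{sec:round}, is the core of the argument.

\begin{proposition}\label{prop:round}
Let $n \ge 1$ and $r \ge 14$. An $(n,r)$-SLP can be turned, in time $\O(nr)$,
into an $(n',r+9)$-SLP with $n' \le n/2$. All variables keep their values, the
closed variables stay closed and keep their rules, and the number of closed
variables grows by at most $3n/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Break every rule of length $k > 2$ into $k-1$ rules of length two. Declare the
variables with an empty right-hand side closed and all others open. This gives
an $(n,14)$-SLP with $n \le g$. Its order and weights are computed in linear
time.

Apply Proposition~\ref{prop:round} in rounds $j = 1, 2, \dots$ until no open
variable is left. Round $j$ starts with at most $g/2^{j-1}$ open variables and
takes time $\O(jg/2^j)$. It produces at most $3g/2^j$ closed rules, each of
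length at most $14+9j$, and these are not changed in later rounds. So after
$\O(g)$ time we have a contracting SLP, and the lengths $k_i$ of its rules
satisfy
\[
  \sum_i k_i \;\le\; \sum_i k_i^2
  \;\le\; 3g \sum_{j \ge 1} \frac{(14+9j)^2}{2^j} \;=\; \O(g).
\]
Proposition~\ref{prop:short} now yields the required SLP in linear time.
\end{proof}

\subsection{Halving the number of open variables}\label{sec:round}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Call the symbols of the given SLP \emph{old}. We build a forest on the old
symbols, add shortcuts to its roots, and then use them to close all old
variables.

\subparagraph{The forest.}
We write $\hat\beta$ for the root of the tree containing $\beta$. Terminals and
closed variables are roots. The open variables $A$ are treated in increasing
order. If the right-hand side of $A$ contains a symbol $\beta$ with
$\|\hat\beta\| > \|A\|/2$, then $\beta$ becomes the \emph{parent} of $A$, so
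that $\hat A = \hat\beta$. Otherwise $A$ becomes a root. Since
$\|\beta\| \ge \|\hat\beta\|$, such an occurrence of $\beta$ is heavy and hence
unique. The definition immediately gives
\begin{align}
  \|\hat A\| &> \|A\|/2
    && \text{if $A$ is not a root,} \label{eq:nonroot}\\
  \|\hat\beta\| &\le \|A\|/2
    && \text{if $A$ is an open root and $\beta$ occurs on its right-hand side.}
    \label{eq:root}
\end{align}

\subparagraph{The shortcuts.}
There are at most $n$ non-roots, as all of them are open. Divide them into four
classes according to their depth modulo four, and \emph{mark} the members of a
smallest class. At most $n/4$ variables are marked.

For a non-root $A$, let $A'$ be its nearest proper ancestor that is marked or a
root. It is at most four edges away. Each edge on the way comes from a rule of
length at most two, and applying these rules gives a derivation
\begin{equation}\label{eq:jump}
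  A \Rightarrow^* x_A \, A' \, y_A
  \qquad \text{with } |x_A| + |y_A| \le 4,
\end{equation}
in which $x_A A' y_A$ consists of old symbols preceding $A$. For every marked
$A$ we add four variables with the rules
\[
  X_A \to x_A, \qquad Y_A \to y_A, \qquad
  L_A \to X_A \, L_{A'}, \qquad R_A \to R_{A'} \, Y_A ,
\]
and place them, in this order, directly before $A$. Here $L_\beta$ and $R_\beta$
stand for the empty word if $\beta$ is a root. Since $A$ and $A'$ have the same
root, \eqref{eq:jump} and induction on the depth show that
$\val{\beta} = \val{L_\beta \, \hat\beta \, R_\beta}$ whenever $\beta$ is marked
or a root.

For each old symbol define a word
\[
  \varphi(\beta) = \beta \quad \text{for roots $\beta$,} \qquad\qquad
  \varphi(A) = x_A \, L_{A'} \, \hat A \, R_{A'} \, y_A
  \quad \text{for non-roots $A$.}
\]
Then $\varphi(\beta)$ has the same value as $\beta$, and if $\beta$ is not a
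root, all its symbols precede $\beta$. Moreover, every old symbol $\beta$
satisfies
\begin{equation}\label{eq:phi}
  \varphi(\beta) = u \, \hat\beta \, v
  \qquad \text{for some $u,v$ with $|uv| \le 6$ and $\|uv\| \le \|\beta\|/2$.}
\end{equation}
For roots this is trivial. For non-roots the weight bound follows from
$\|uv\| = \|\beta\| - \|\hat\beta\|$ and \eqref{eq:nonroot}.

\subparagraph{Closing the variables.}
With the words $\varphi(\beta)$ fixed, we change rules in three passes.
\begin{enumerate}
\item For each open root $A$, replace every symbol $\beta$ on its right-hand
side by $\varphi(\beta) = u \hat\beta v$. Here $\|\hat\beta\| \le \|A\|/2$ by
\eqref{eq:root}, and $\|uv\| \le \|\beta\|/2 \le \|A\|/2$ by \eqref{eq:phi}. So
the new rule is contracting, and its length is at most $14 \le r$. Now every
root is a terminal or has a contracting rule of length at most $r$.

\item Give each non-root $A$ the rule $A \to \varphi(A)$ and repair it. By
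\eqref{eq:nonroot} the heavy symbol is the root $\hat A$, so the result is
contracting and has length at most $r+6$. Now every old variable has a
contracting rule of length at most $r+6$.

\item Repair the rules of all $X_A$ and $Y_A$. They consist of at most four old
symbols, so they become contracting, with length at most $3 + (r+6) = r+9$.
\end{enumerate}
We declare the $n$ old open variables and the at most $n/2$ variables $X_A, Y_A$
closed. The variables $L_A, R_A$ are declared open. There are at most $n/2$ of
them, and their rules have length at most two, as required.

\subparagraph{Running time.}
One scan of the list of open variables computes their parents, roots and depths
modulo four. A second scan computes the words $x_A$, $y_A$, $\varphi(A)$, the
new variables with their weights, and the new list of open variables. Both take
constant time per open variable. The three passes write $\O(n)$ rules of length
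$\O(r)$. Terminals and previously closed variables are only accessed through
occurrences in the rules being processed, so the total time is $\O(nr)$.
\end{proof}

\begin{example}
Let $A_0$ be a terminal of weight $9$ and let $a_1, \dots, a_8$ be terminals of
weight $1$. Take the open variables $A_1, \dots, A_8$ with $A_i \to a_i A_{i-1}$
for odd $i$ and $A_i \to A_{i-1} a_i$ for even $i$. They form a path with root
$A_0$, and we may mark $A_4$ and $A_8$. The new rules on the left side are
\[
  X_{A_4} \to a_3 a_1, \qquad X_{A_8} \to a_7 a_5, \qquad
  L_{A_4} \to X_{A_4}, \qquad L_{A_8} \to X_{A_8} L_{A_4},
\]
and those on the right side are analogous. The variable $A_7$, for instance, is
closed with the rule $A_7 \to a_7 a_5 L_{A_4} A_0 R_{A_4} a_6$. The next round
treats the four variables $L_{A_4}, L_{A_8}, R_{A_4}, R_{A_8}$.
\end{example}

\section{Heights and prefixes}

We close with two consequences. Suppose first that all terminals have weight
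one. In the SLP constructed for Theorem~\ref{thm:main}, no variable of weight
zero occurs on a right-hand side. Hence the derivation tree of a variable $A$
with nonempty value has height at most $1 + \log_2 \|A\|$. This recovers the
balancing theorem for strings from \cite{GJL21}.

Second, the prefix problem, which is the main step in \cite{Ganardi21}, becomes
a special case.

\begin{corollary}
Let $T$ be a rooted tree with $n$ edges, labeled by strings of total length $m$
over a weighted alphabet. In linear time one can compute a contracting SLP of
size $\O(n+m)$, with rules of length at most five, that has for each node $v$ a
variable deriving the label of the path from the root to $v$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the SLP with the rule $P_v \to \varepsilon$ for
the root $v$, and the rule $P_v \to P_u \, w$ for each edge from a node $u$ to a
child $v$ with label $w$.
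\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM} 41(1), 1994.

\bibitem{Bille15}
P.~Bille, G.~M. Landau, R.~Raman, K.~Sadakane, S.~R. Satti, and O.~Weimann.
Random access to grammar-compressed strings and trees.
\emph{SIAM J. Comput.} 44(3), 2015.

\bibitem{Charikar05}
M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, and
A.~Shelat.
The smallest grammar problem.
\emph{IEEE Trans. Inf. Theory} 51(7), 2005.

\bibitem{Cicalese26}
F.~Cicalese, Zs.~Lipt\'ak, T.~Gagie, G.~Navarro, N.~Prezza, and C.~Urbina.
Incongruity-sensitive access to highly compressed strings.
arXiv:2602.04523, 2026.

\bibitem{DK26}
A.~Duyster and T.~Kociumaka.
Random access in grammar-compressed strings: Optimal trade-offs in almost all
parameter regimes.
arXiv:2602.10864, 2026.

\bibitem{Ganardi21}
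M.~Ganardi.
Compression by contracting straight-line programs.
In \emph{Proc. ESA 2021}, LIPIcs 204, 2021. Full version: arXiv:2107.00446.

\bibitem{GJL21}
M.~Ganardi, A.~Je\.z, and M.~Lohrey.
Balancing straight-line programs.
\emph{J. ACM} 68(4), 2021.

\bibitem{LF80}
R.~E. Ladner and M.~J. Fischer.
Parallel prefix computation.
\emph{J. ACM} 27(4), 1980.

\bibitem{Lohrey12}
M.~Lohrey.
Algorithmics on SLP-compressed strings: A survey.
\emph{Groups Complex. Cryptol.} 4(2), 2012.

\bibitem{Mehlhorn75}
K.~Mehlhorn.
Nearly optimal binary search trees.
\emph{Acta Informatica} 5, 1975.

\bibitem{Rytter03}
W.~Rytter.
Application of Lempel--Ziv factorization to the approximation of grammar-based
compression.
\emph{Theor. Comput. Sci.} 302(1--3), 2003.

\end{thebibliography}

\end{document}
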